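\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Weighted blow-ups computing minimal log discrepancies]{Unboundedness of the number of weighted blow-ups computing minimal log discrepancies}
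\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no fixed number of weighted blow-ups suffices to compute minimal log discrepancies on smooth varieties of all dimensions. In every characteristic and every dimension $N\geq n(n+1)/2$, we construct a pair whose minimal log discrepancy is computed by exactly one divisor, and this divisor requires $n$ weighted blow-ups. We also construct a pair on a smooth fourfold that requires three. Hence the bound $N-1$ conjectured by Ishii cannot be lowered for $N=4$, and cannot be replaced by any function that is $o(\sqrt N)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. A \emph{pair} $(X\ni x,\fa)$ consists of a smooth variety $X$ of dimension at least two, a closed point $x$, and an $\Rr$-ideal $\fa$.

The minimal log discrepancy (mld) of a pair is an infimum over all prime divisors with center $x$. To study it, one would like to know that some divisor attaining the infimum is simple. Musta\c{t}\u{a} and Nakamura \cite{MN18} measured simplicity by the log discrepancy of the divisor over $X$, and related its boundedness to the ascending chain condition for mlds. A bound of that kind has to depend on the exponents of $\fa$.

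\medskip

This paper concerns a different measure, the number of weighted blow-ups needed to extract the divisor (Definition~\ref{defn: depth}). Kawakita \cite{Kaw17} proved that one weighted blow-up is enough on a smooth surface, whatever the exponents are. See \cite{Ish21} for positive characteristic. One is not enough in dimension three, by \cite[Exercise 6.45]{KSC04} and \cite[Example 5]{Kaw17}. Ishii \cite{Ish24} proved that two are enough for threefold pairs satisfying a generality condition, and proposed the following.

\begin{conj}[Ishii]\label{conj: Ishii}
The mld of a pair of dimension $N\geq 3$ is computed by a divisor obtained by at most $N-1$ weighted blow-ups.
\end{conj}

The conjecture predicts a bound that grows with the dimension. However, we know of no earlier pair, in any dimension, that has been shown to need more than two weighted blow-ups. Our first theorem shows that growth is unavoidable.

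\begin{thm}\label{thm: main}
Let $n\geq 2$ and $N\geq \frac{n(n+1)}{2}$ be integers, and let $m$ be a real number such that
$$0\leq m<N+1-\frac{n(n+1)}{2}.$$
Then there exists a pair $(\Aa^N\ni 0,\fa)$ with the following properties.
\begin{enumerate}
\item $\mld(\Aa^N\ni 0,\fa)=m$.
\item Exactly one prime divisor $E$ computes this mld.
\item $E$ is obtained by $n$ weighted blow-ups, and not by fewer.
\end{enumerate}
\end{thm}

In particular, the number of weighted blow-ups is unbounded even among pairs with a prescribed mld. For $N=3$ the theorem gives the value $N-1$ of Conjecture~\ref{conj: Ishii}. A different construction reaches this value for $N=4$.

\begin{thm}\label{thm: fourfold}
For every real number $m\in(\frac56,1)$, there exists a pair $(\Aa^4\ni 0,\fa)$ whose mld equals $m$ and is computed by exactly one prime divisor. This divisor is obtained by three weighted blow-ups, and not by fewer.
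\end{thm}

Let $\beta(N)$ be the least $b\in\Zz_{>0}\cup\{+\infty\}$ such that the mld of every $N$-dimensional pair over $k$ is computed by a divisor obtained by at most $b$ weighted blow-ups.

\begin{cor}\label{cor: beta}
We have $\beta(4)\geq 3$, and $\beta(N)\geq\lfloor\frac12(\sqrt{8N+1}-1)\rfloor$ for all $N\geq 3$.
\end{cor}

The same unboundedness holds for the log canonical (lc) threshold of a single function.

\begin{cor}\label{cor: hypersurface}
Assume that $\operatorname{char}k=0$. For $n\geq 2$ and $N\geq\frac{n(n+1)}2$, there is an isolated hypersurface singularity in $\Aa^N$ whose lc threshold is computed by exactly one divisor, and this divisor requires $n$ weighted blow-ups.
\end{cor}

All of these results are lower bounds. We neither prove nor disprove Conjecture~\ref{conj: Ishii} itself.

\medskip

\noindent\textbf{Sketch of the proofs.} For Theorem~\ref{thm: main} we work on the space of symmetric $n\times n$ matrices. We take the divisor $E$ along which the universal matrix has elementary divisors of orders $1,2,\dots,n$ and is otherwise generic. At each successive center of $E$, every regular parameter has order one along $E$. This forces each weighted blow-up to be an ordinary blow-up, and each ordinary blow-up performs one step of Gaussian elimination. An inequality between log discrepancies and orders of minors, together with its equality case, then gives an ideal that singles out $E$.

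For Theorem~\ref{thm: fourfold} the obstruction lies in the residue field of $E$. It contains a quadratic extension that no first weighted blow-up can detect. The fourth variable has order three along $E$. This is large enough to make $E$ compute an mld, and too small to allow a shortcut by a change of coordinates.

The geometry behind Theorem~\ref{thm: main} is that of complete quadrics \cite{DP83}. The use of elementary divisors to compute discrepancies of determinantal ideals appears in the work of Docampo \cite{Doc13} and Mallory \cite{Mal21} on arcs. Isolating one divisor by a sum of powers of ideals is a form of the standard tie-breaking argument (cf.\ \cite[Proposition 8.7.1]{Kol07}).

\section{Preliminaries}

\subsection{Log discrepancies}

Let $G$ be a prime divisor over a smooth variety $X$, lying on a normal birational model $Y\to X$. We identify divisors that define the same valuation $\ord_G$. We write $\Oo_G$ for the valuation ring, $\kappa(G)$ for its residue field, and $\bar z\in\kappa(G)$ for the residue of $z\in\Oo_G$. We put $A_X(G):=1+\ord_GK_{Y/X}$, and omit $X$ when it is the ambient affine space.

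\begin{defn}
An \emph{$\Rr$-ideal} is a formal product $\fa=\prod\fa_i^{c_i}$ of non-zero ideals with exponents $c_i\in\Rr_{>0}$. We set
$$a(G,X,\fa):=A_X(G)-\sum c_i\ord_G\fa_i,\qquad \mld(X\ni x,\fa):=\inf_G a(G,X,\fa),$$
where $G$ runs over the prime divisors with center $x$. Such a divisor \emph{computes} the mld if it attains the infimum, or if $a(G,X,\fa)<0$. In the latter case the mld is $-\infty$.
\end{defn}

We calculate log discrepancies with differential forms, so that resolution of singularities is not needed. Let $N=\dim X$, let $\pi$ be a uniformizer of $\Oo_G$, and let $\Lambda_G$ be the stalk of $\Omega^1_Y(\log G)$ at the generic point of $G$. It is a free $\Oo_G$-module with basis $d\pi/\pi,d\tau_2,\dots,d\tau_N$, where the $\bar\tau_i$ form a separating transcendence basis of $\kappa(G)/k$.

\begin{lem}\label{lem: forms}
With this notation, the following hold.
\begin{enumerate}
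\item $dz/z\in\Lambda_G$ for every non-zero rational function $z$.
\item A generator of $\omega_X$ at the center of $G$ is $\pi^{A_X(G)}$ times a generator of $\bigwedge^N\Lambda_G$.
\item If $t_2,\dots,t_N\in\Oo_G$ and $\frac{dz}{z}\wedge dt_2\wedge\dots\wedge dt_N$ generates $\bigwedge^N\Lambda_G$, then $\bar t_2,\dots,\bar t_N$ are algebraically independent over $k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $z$ as a unit times a power of $\pi$. Part (2) restates the definition of $A_X(G)$. For (3), the span of the $d\tau_i$ in $\Lambda_G/\pi\Lambda_G$ is $\Omega^1_{\kappa(G)/k}$, and the class of $dt_i$ is $d\bar t_i$. So the $d\bar t_i$ form a basis of $\Omega^1_{\kappa(G)/k}$. As $k$ is perfect, the $\bar t_i$ form a separating transcendence basis.
\end{proof}

\subsection{Weighted blow-ups}

Let $P$ be a smooth, not necessarily closed, point of a variety. Let $z_1,\dots,z_c$ be a regular system of parameters of its local ring $R$, and let $w_1,\dots,w_c$ be positive integers with greatest common divisor one. Let $\mathfrak q_d\subset R$ be the ideal generated by the monomials in the $z_i$ of weight at least $d$. The \emph{weighted blow-up} at $P$ is $\operatorname{Proj}\bigoplus_d\mathfrak q_d\to\Spec R$. We use three standard facts about its exceptional prime divisor $E_1$.
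\begin{itemize}
\item If every $w_i$ divides $d$, then $\mathfrak q_d$ pulls back to $\Oo(-dE_1)$.
\item $\kappa(E_1)$ is purely transcendental over the residue field $\kappa(P)$.
\item If $w_1=1$, then the $z_1$-chart is the regular scheme $\Spec R[z_2/z_1^{w_2},\dots,z_c/z_1^{w_c}]$. On it, $E_1=(z_1=0)$ is the affine space over $\kappa(P)$ with coordinates $z_i/z_1^{w_i}$.
\end{itemize}

\begin{defn}[cf.\ \cite{Ish24}]\label{defn: depth}
A prime divisor $E$ with center $x\in X$ is \emph{obtained by $b$ weighted blow-ups} if there is a sequence $X_b\to\dots\to X_1\to X_0=X$ such that
\begin{itemize}
\item $X_{i+1}$ is a weighted blow-up at a regular point $P_i\in X_i$, with exceptional divisor $E_{i+1}$,
\item $P_0=x$, and $P_i\in E_i$ lies over $P_{i-1}$ for $1\leq i<b$, and
\item $E_b=E$.
\end{itemize}
The parameters and the weights are arbitrary at each step. Note that $P_i$ is necessarily the center of $E$ on $X_i$.
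\end{defn}

\begin{lem}\label{lem: weights}
Let $E$ be a prime divisor with center $P$, and assume that the maximal ideal of $P$ has order one along $E$. Consider a weighted blow-up at $P$ as above. If the center of $E$ on it is a regular point, then $w_i\leq\ord_Ez_i$ for every $i$.
\end{lem}

\begin{proof}
The divisor $E_1$ is Cartier at the center of $E$ and contains it. For $d$ divisible by all $w_i$, we therefore have
$$d\leq d\cdot\ord_EE_1=\ord_E\mathfrak q_d\leq \ord_Ez_i^{d/w_i}.\qedhere$$
\end{proof}

The lemma also applies when $E=E_1$, since the generic point of $E_1$ is regular.

\begin{lem}\label{lem: snc}
Let $G$ be a prime divisor over a smooth variety $Y$. Let $z_1,\dots,z_c$ be part of a system of \'etale coordinates near the center of $G$, and put $w_i:=\ord_Gz_i$. Then $A_Y(G)\geq\sum w_i$. If equality holds, $w_1=1$, and all $w_i$ are positive, then $G$ is the exceptional divisor of the weighted blow-up with weights $w_i$ at a generic point of $(z_1=\dots=z_c=0)$.
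\end{lem}

\begin{proof}
Complete the $z_i$ to \'etale coordinates $z_1,\dots,z_N$. The inequality follows from Lemma~\ref{lem: forms}(1),(2). In the case of equality, put $t_i=z_i/z_1^{w_i}$ for $2\leq i\leq c$, and $t_i=z_i$ for $i>c$. Then $\frac{dz_1}{z_1}\wedge dt_2\wedge\dots\wedge dt_N$ generates $\bigwedge^N\Lambda_G$. By Lemma~\ref{lem: forms}(3), the center of $G$ on the chart with coordinates $z_1,t_2,\dots,t_N$ has dimension $N-1$. It is therefore a component of $(z_1=0)$.
\end{proof}

\section{A divisor over the space of symmetric matrices}\label{sec: matrices}

Fix integers $n\geq 2$ and $r\geq 0$. Put $d_j:=j(j+1)/2$ and $N:=d_n+r$. As coordinates on $\Aa^N$ we take the entries $x_{ab}$, $a\leq b$, of a symmetric $n\times n$ matrix $M$, together with $y_1,\dots,y_r$. Let $\fm$ be the ideal of the origin, $I_j$ the ideal of $j\times j$ minors of $M$, and $\omega$ the standard volume form.

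\subsection{Construction of the divisor}

Gaussian elimination over the function field gives
\begin{equation}\label{eq: LDL}
M=U^{T}\diag(\delta_1,\dots,\delta_n)\,U,
\end{equation}
where $U=(u_{ab})$ is upper triangular with $u_{aa}=1$. Put
\begin{equation}\label{eq: coordinates}
e:=\delta_1,\qquad t_i:=\delta_i/e^i\quad(2\leq i\leq n),\qquad \eta_l:=y_l/e\quad (1\leq l\leq r).
\end{equation}
The $N$ functions $e,t_i,u_{ab}\ (a<b),\eta_l$ generate the function field. Each $x_{ab}$ and each $y_l$ is a polynomial in them that is divisible by $e$. We define
$$E:=(e=0)\subset\Spec k[e,t,u,\eta].$$
This is a prime divisor over $\Aa^N$ with center $0$. The matrix $U$ is invertible over $\Oo_E$, so
\begin{equation}\label{eq: orders}
\ord_E\fm=1,\qquad \ord_EI_j=1+2+\dots+j=d_j.
\end{equation}
Differentiating \eqref{eq: LDL} one row at a time gives
\begin{equation}\label{eq: jacobian}
\omega=\pm\prod_{i=1}^n\delta_i^{\,n-i+1}\prod_{l=1}^ry_l\cdot\frac{de}{e}\wedge\bigwedge_{i\geq2}\frac{dt_i}{t_i}\wedge\bigwedge_{a<b}du_{ab}\wedge\bigwedge_l\frac{d\eta_l}{\eta_l}.
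\end{equation}
Hence
\begin{equation}\label{eq: AE}
A(E)=r+\sum_{i=1}^n i(n-i+1)=r+\sum_{j=1}^nd_j.
\end{equation}

\begin{prop}\label{prop: depth}
The divisor $E$ is obtained by $n$ weighted blow-ups, and not by fewer.
\end{prop}

\begin{proof}
Let $R_0:=\Oo_{\Aa^N,0}$. For $0\leq j<n$, let $R_{j+1}$ be the local ring at the center of $E$ on the ordinary blow-up of the closed point of $\Spec R_j$.

\medskip

\noindent\textbf{Step 1.} We describe the rings $R_j$. For $1\leq j\leq n$, put
$$K_j:=k\big(\eta_1,\dots,\eta_r,\ t_2,\dots,t_j,\ u_{ab}\ (a\leq j,\ a<b)\big),$$
$$s^{(j)}_{ab}:=\sum_{i>j}e^{i-j}\,t_i\,u_{ia}u_{ib}\qquad(j<a\leq b\leq n).$$
We claim that $R_j$ is the localization at the origin of the polynomial ring $K_j[e,s^{(j)}_{ab}]$.

For $j=1$, the center of $E$ lies on the chart of $x_{11}=e$. The other coordinates of this chart are
$$y_l/e=\eta_l,\qquad x_{1b}/e=u_{1b},\qquad x_{ab}/e=u_{1a}u_{1b}+s^{(1)}_{ab}\quad(a>1).$$
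The functions $e$ and $s^{(1)}_{ab}$ vanish along $E$, and the residues of the $\eta_l$ and $u_{1b}$ are algebraically independent. This proves the claim for $j=1$.

Assume the claim for some $j<n$, and write $i=j+1$. The next center lies on the $e$-chart, whose other coordinates are
$$s^{(j)}_{ii}/e=t_i,\qquad s^{(j)}_{ib}/e=t_iu_{ib},\qquad s^{(j)}_{ab}/e=t_iu_{ia}u_{ib}+s^{(i)}_{ab}\quad(a>i).$$
The residues of $t_i$ and the $u_{ib}$, $b>i$, are algebraically independent over $K_j$, and $e$ and the $s^{(i)}_{ab}$ vanish along $E$. The claim for $j+1$ follows.

In particular, $\dim R_j\geq 2$ for $j<n$, and $R_n=K_n[e]_{(e)}=\Oo_E$. So $n$ ordinary blow-ups extract $E$.

\medskip

\noindent\textbf{Step 2.} We show that, for $j<n$, every regular parameter of $R_j$ has order one along $E$. Divide the parameters found above by $e$ and take residues. For $j=0$ we get the monomials $u_{1a}u_{1b}$ $(a\leq b)$ and $\eta_l$. For $j\geq 1$ we get $1$ and the monomials $t_{j+1}u_{j+1,a}u_{j+1,b}$ $(j<a\leq b)$. In both cases these are distinct monomials in elements that are algebraically independent over the residue field of $R_j$. They are thus linearly independent over that field, which proves the assertion.

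\medskip

\noindent\textbf{Step 3.} Consider any sequence for $E$ as in Definition~\ref{defn: depth}. Suppose that the local ring at $P_j$ is $R_j$, where $j<n$. By Step 2 and Lemma~\ref{lem: weights}, all weights of the next blow-up equal one. So it is the ordinary blow-up, and the local ring at the next center of $E$ is $R_{j+1}$. By induction the sequence is the one in Step 1, and its length is $n$.
\end{proof}

\subsection{An inequality for log discrepancies}

\begin{lem}\label{lem: matrix}
Let $G$ be a prime divisor over $\Aa^N$ with uniformizer $\pi$. Let $T$ be a symmetric $h\times h$ matrix over $\Oo_G$ with $\det T\neq0$, and let $\nu_1\leq\dots\leq\nu_h$ be the orders of its elementary divisors. Then
$$\bigwedge_{a\leq b}dT_{ab}\ \in\ \pi^{\sum_i(h-i+1)\nu_i}\cdot\textstyle\bigwedge^{d_h}\Lambda_G.$$
If the $\nu_i$ are distinct, then after a simultaneous permutation of rows and columns we have $T=U^T\diag(\delta_1,\dots,\delta_h)U$, where $U$ is unipotent upper triangular over $\Oo_G$ and $\ord_G\delta_i=\nu_i$.
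\end{lem}

\begin{proof}
We use induction on $h$, the case $h=0$ being empty. The least order of an entry of $T$ is $\nu_1$. If a diagonal entry has this order, let $P$ be that entry and put $s=1$. Otherwise let $P$ be a principal $2\times2$ submatrix whose off-diagonal entry has order $\nu_1$, and put $s=2$. In both cases $\pi^{-\nu_1}P$ is invertible over $\Oo_G$. After a permutation we may write
$$T=\begin{pmatrix}P&PW\\ W^TP&W^TPW+S\end{pmatrix},$$
where $W$ has entries in $\Oo_G$ and $S$ is symmetric with entries in $\pi^{\nu_1}\Oo_G$. Thus $T$ is congruent to $P\oplus S$. It follows that $\nu_1=\nu_s$, and that the elementary divisors of $S$ have orders $\nu_{s+1},\dots,\nu_h$. Moreover,
$$\bigwedge dT_{ab}=\pm(\det P)^{h-s}\bigwedge dP_{ab}\wedge\bigwedge dW_{ab}\wedge\bigwedge dS_{ab},$$
where for the symmetric matrices only the entries with $a\leq b$ are used. By Lemma~\ref{lem: forms}(1), $dP_{ab}\in\pi^{\nu_1}\Lambda_G$ and $dW_{ab}\in\Lambda_G$. Since
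$$s(h-s)+\frac{s(s+1)}2=\sum_{i=1}^s(h-i+1),$$
the first assertion follows from the induction hypothesis for $S$. If the $\nu_i$ are distinct, then $s=1$ at every step, and we obtain the second assertion.
\end{proof}

\begin{prop}\label{prop: inequality}
Let $G$ be a prime divisor with center $0\in\Aa^N$, and put $v:=\ord_G$. Then
\begin{equation}\label{eq: inequality}
A(G)\geq\sum_{j=1}^nv(I_j)+\sum_{l=1}^rv(y_l).
\end{equation}
Suppose that equality holds, and that there is $\mu>0$ with $v(I_j)=\mu d_j$ and $v(y_l)=\mu$ for all $j$ and $l$. Then $G=E$.
\end{prop}

\begin{proof}
Let $\nu_1\leq\dots\leq\nu_n$ be the orders of the elementary divisors of $M$ over $\Oo_G$. Then $v(I_j)=\nu_1+\dots+\nu_j$, so $\sum_jv(I_j)=\sum_i(n-i+1)\nu_i$. Now \eqref{eq: inequality} follows from Lemmas~\ref{lem: matrix} and~\ref{lem: forms}.

Under the additional assumptions, the $\nu_i=\mu i$ are distinct. By Lemma~\ref{lem: matrix}, after a permutation $\sigma$ of the indices, the decomposition \eqref{eq: LDL} has $u_{ab}\in\Oo_G$ and $v(\delta_i)=\mu i$. Define $e,t_i,\eta_l$ by \eqref{eq: coordinates} for this ordering. The $t_i$ and $\eta_l$ are units of $\Oo_G$. By \eqref{eq: jacobian}, equality in \eqref{eq: inequality} means that $\frac{de}{e}\wedge\bigwedge dt_i\wedge\bigwedge du_{ab}\wedge\bigwedge d\eta_l$ generates $\bigwedge^N\Lambda_G$. By Lemma~\ref{lem: forms}(3), the residues of the $t_i,u_{ab},\eta_l$ are algebraically independent. Hence
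$$v\Big(\sum_\alpha c_\alpha e^\alpha\Big)=\mu\cdot\min\{\alpha\mid c_\alpha\neq0\}\qquad\text{for }c_\alpha\in k[t,u,\eta].$$
Since the value group of $v$ is $\Zz$, we get $\mu=1$, and $G$ is the divisor $(e=0)$ for the ordering $\sigma$.

It remains to show that $\sigma$ may be taken to be the identity. Let $J$ be a set of $j$ indices. By the Cauchy--Binet formula, the principal minor of $M$ indexed by $J$ equals
$$\sum_{|J'|=j}(\det U_{J',J})^2\prod_{i\in J'}\delta_i.$$
For $J'=\{1,\dots,j\}$, the determinant $\det U_{J',J}$ is a non-zero polynomial in the $u_{ab}$, so this term has order $d_j$. All other terms have larger order. Thus every principal $j\times j$ minor has order $d_j$. In the original ordering the $j$-th pivot is a quotient of two consecutive leading principal minors, so it has order $j=\nu_j$. The elimination in Lemma~\ref{lem: matrix} can therefore be carried out with no permutation. Repeating the previous paragraph with $\sigma=\mathrm{id}$ gives $G=E$.
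\end{proof}

\section{A divisor over a smooth fourfold}\label{sec: fourfold}

\subsection{Construction of the divisor}

The notation of this section is independent of Section~\ref{sec: matrices}. Let $x_1,x_2,x_3,u$ be the coordinates of $\Aa^4$, and put $q:=x_1x_3-x_2^2$. The conic $Q=(q=0)\subset\Pp^2$ is smooth in every characteristic.

Fix a smooth hyperelliptic curve $C$ of genus five. It is given in the total space of $\Oo_{\Pp^1}(6)$ by an equation $p^2+hp+g=0$, where $h$ and $g$ are binary forms of degrees $6$ and $12$ (see \cite[\S7.4.3]{Liu02}, which includes characteristic two). Identify $\Pp^1$ with $Q$, and lift $h$ and $g$ to forms of degrees $3$ and $6$ in $x_1,x_2,x_3$. We put
$$F:=q^2+hq+g.$$

Let $Y:=\Spec k[e,s,p,u]\to\Aa^4$ be the birational morphism given by
$$x_1=e,\qquad x_2=es,\qquad x_3=e(s^2+ep).$$
Its Jacobian is $e^3$. We have $q=e^3p$ and $F=e^6\Phi$, where
$$\Phi=p^2+h(1,s,s^2+ep)\,p+g(1,s,s^2+ep).$$
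The scheme $(e=\Phi=u=0)$ is an open subset of $C$. So the divisors of $e$, $\Phi$, and $u$ have simple normal crossings along $(e=0)$. There is an analogous chart with $x_1$ and $x_3$ interchanged.

We define $E$ to be the exceptional divisor of the weighted blow-up at the generic point of this curve, with weights $(1,1,3)$ for $(e,\Phi,u)$. Both charts give the same divisor. We have
\begin{equation}\label{eq: E4}
\ord_Ex_i=1,\qquad\ord_Eq=\ord_Eu=3,\qquad\ord_EF=7,\qquad A(E)=3+5=8.
\end{equation}
The field $\kappa(E)$ contains $k(C)=k(\bar s,\bar p)$, which has degree two over $k(\bar s)$. The residue $\zeta$ of $u/e^3$ is transcendental over $k(C)$.

\begin{prop}\label{prop: depth4}
The divisor $E$ is obtained by three weighted blow-ups, and not by fewer.
\end{prop}

\begin{proof}
First blow up the origin with weights $(1,1,1,3)$. Next blow up the generic point of $(e=q/e^2=0)$, and then the generic point of $(e=\Phi=0)$. This extracts $E$.

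Now take any sequence for $E$ as in Definition~\ref{defn: depth}. Let $z_1,\dots,z_4$ and $w_1,\dots,w_4$ be the parameters and weights of its first blow-up, and let $P_1$ be the center of $E$ on that blow-up. After reordering, the linear parts of $z_1,z_2,z_3$ are linearly independent modulo $u$. Since $1,\bar s,\bar s^2$ are linearly independent over $k$, these three parameters have order one along $E$. By Lemma~\ref{lem: weights}, $w_1=w_2=w_3=1$ and $w_4\leq\ord_Ez_4$. So $P_1$ lies on the $z_1$-chart.

The residues of $z_2/z_1$ and $z_3/z_1$ generate the function field $k(\bar s)$ of $Q$, and this field contains the residue of $z_1/e$. Hence $\kappa(P_1)=k(\bar s,\theta)$, where $\theta$ is the residue of $z_4/e^{w_4}$. Write
$$z_4=cu+f_1+f_2+f_3+z',$$
where $c\in k$, each $f_i$ is a form of degree $i$ in $x_1,x_2,x_3$, and $\ord_Ez'\geq4$.

\medskip

\noindent\textbf{Case 1.} $w_4\leq 2$. If $w_4=2$ then $f_1=0$. In either case $\theta=f_{w_4}(1,\bar s,\bar s^2)\in k(\bar s)$.

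\medskip

\noindent\textbf{Case 2.} $w_4\geq3$. Then $f_1=0$ and $f_2=c'q$ for some $c'\in k$. Also $c\neq0$, because $z_4$ is a regular parameter. The residue of $z_4/e^3$ is
$$c\zeta+c'\bar p+f_3(1,\bar s,\bar s^2),$$
which is transcendental over $k(\bar s)$. So $w_4=3$, and $\theta$ is this residue.

\medskip

In both cases $\kappa(P_1)$ is purely transcendental over $k(\bar s)$, so it does not contain $\bar p$. In particular $\kappa(P_1)\neq\kappa(E)$, and the sequence does not have length one. If it had length two, then $\kappa(E)$ would be purely transcendental over $\kappa(P_1)$. This is impossible, since $\bar p\in\kappa(E)\setminus\kappa(P_1)$ is algebraic over $\kappa(P_1)$.
\end{proof}

\subsection{Inequalities for log discrepancies}

\begin{lem}\label{lem: inequality4}
Let $G$ be a prime divisor with center $0\in\Aa^4$. Put $\alpha:=\min_i\ord_Gx_i$, $f:=\ord_GF$, and $j:=\ord_Gu$.
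\begin{enumerate}
\item $A(G)\geq \alpha+\frac12f+j$ and $A(G)\geq\frac23f+j$.
\item If $\alpha=1$, then either $f=4$ and $A(G)\geq3+j$, or $f\geq6$ and $A(G)\geq f-2+j$.
\item If $(\alpha,f,j)=(1,7,3)$ and $A(G)=8$, then $G=E$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b:=\ord_Gq\geq2\alpha$.

Suppose that $b<3\alpha$. Then $hq$ and $g$ have order greater than $2b$, so $f=2b<6\alpha$. Blow up the $u$-axis. The exceptional divisor has discrepancy two, and it has simple normal crossings with the strict transforms of $(q=0)$ and $(u=0)$. By Lemma~\ref{lem: snc},
$$A(G)\geq2\alpha+\alpha+(b-2\alpha)+j=\alpha+\tfrac12f+j.$$
This gives (1), since $\alpha>f/6$. If $\alpha=1$, then $b=2$, and the first alternative of (2) holds.

Suppose that $b\geq3\alpha$. Then $x_1$ or $x_3$ has order $\alpha$, as otherwise $b=2\alpha$. We may assume that $x_1$ does. Then $s$ and $p$ lie in $\Oo_G$, so $G$ has a center on $Y$, contained in $(e=0)$. Thus $\ord_G\Phi=f-6\alpha\geq0$, and Lemma~\ref{lem: snc} gives
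$$A(G)=3\alpha+A_Y(G)\geq3\alpha+\alpha+(f-6\alpha)+j=f-2\alpha+j.$$
This gives (1), since $f\geq 6\alpha$, and it gives the second alternative of (2).

Under the assumptions of (3), we are in the second case and equality holds. So $G=E$ by Lemma~\ref{lem: snc}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We use the notation of Section~\ref{sec: matrices} with $r=N-d_n$, so that $0\leq m<r+1$. Put $D:=d_2+\dots+d_n$ and $V:=r+1+D-m$. Choose an integer $L>V$ divisible by every $d_j$, and define
$$\fb:=\fm^L+\sum_{j=2}^nI_j^{L/d_j},\qquad\fa:=\fb^{V/L}.$$
By \eqref{eq: orders} and \eqref{eq: AE}, $\ord_E\fb=L$ and $a(E,\Aa^N,\fa)=m$.

Let $G$ be any prime divisor with center $0$. Put $v:=\ord_G$, $\mu:=v(\fm)\geq1$, and $\lambda:=v(\fb)/L$. Then $\lambda\leq\mu$, and $v(I_j)\geq\lambda d_j$ for $j\geq2$. Also $v(I_1)\geq\mu$ and $v(y_l)\geq\mu$. By \eqref{eq: inequality},
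\begin{align*}
a(G,\Aa^N,\fa)=A(G)-V\lambda&\geq(r+1)\mu+D\lambda-V\lambda\\
&=m\mu+(r+1-m)(\mu-\lambda)\geq m.
\end{align*}
This proves (1).

If $a(G,\Aa^N,\fa)=m$, then every inequality used above is an equality. As $r+1-m>0$, we get $\lambda=\mu$. Hence $v(I_j)=\mu d_j$ and $v(y_l)=\mu$ for all $j$ and $l$, and equality holds in \eqref{eq: inequality}. By Proposition~\ref{prop: inequality}, $G=E$. This proves (2). Part (3) is Proposition~\ref{prop: depth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: fourfold}]
We use the notation of Section~\ref{sec: fourfold}. Put $\epsilon:=1-m\in(0,\frac16)$, and define
$$\fb:=(x_1,x_2,x_3)^{21}+(u^7,F^3),\qquad\fa:=\fb^{(7+\epsilon)/21}.$$
Let $G$ be a prime divisor with center $0$, and let $\alpha,f,j$ be as in Lemma~\ref{lem: inequality4}. Put $\lambda:=\min\{\alpha,\frac j3,\frac f7\}$. Then
$$\Delta(G):=a(G,\Aa^4,\fa)-m=\big(A(G)-7\lambda-1\big)+\epsilon(1-\lambda).$$
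By \eqref{eq: E4}, $\Delta(E)=0$. In view of Proposition~\ref{prop: depth4}, it suffices to prove that $\Delta(G)>0$ when $G\neq E$.

\medskip

\noindent\textbf{Case 1.} $\alpha=1$. We use Lemma~\ref{lem: inequality4}(2). If $f\geq7$ and $j\geq3$, then $\lambda=1$ and $A(G)\geq f-2+j\geq8$. So $\Delta(G)\geq0$, and equality forces $G=E$ by Lemma~\ref{lem: inequality4}(3). The remaining possibilities are as follows.
\[
\begin{array}{c|c|c|c}
f& j&\text{lower bound for }A(G)&\text{upper bound for }7\lambda\\ \hline
4&1&4&7/3\\
4&\geq2&5&4\\
\geq6&1&5&7/3\\
\geq6&2&6&14/3\\
6&\geq3&7&6
\end{array}
\]
In each row $A(G)-7\lambda\geq1$ and $\lambda<1$, so $\Delta(G)>0$.

\medskip

\noindent\textbf{Case 2.} $\alpha\geq2$ and $\lambda\leq\frac53$. The first inequality of Lemma~\ref{lem: inequality4}(1) gives $A(G)\geq2+\frac{13}2\lambda$. Hence
$$\Delta(G)\geq1-\tfrac12\lambda+\epsilon(1-\lambda)\geq\tfrac16-\tfrac23\epsilon>0.$$

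\noindent\textbf{Case 3.} $\lambda>\frac53$. The second inequality of Lemma~\ref{lem: inequality4}(1) gives $A(G)\geq\frac{23}3\lambda$. Hence
$$\Delta(G)\geq\tfrac23\lambda-1+\epsilon(1-\lambda)\geq\tfrac19-\tfrac23\epsilon>0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: beta}]
The first assertion follows from Theorem~\ref{thm: fourfold}. For the second, apply Theorem~\ref{thm: main} with $m=0$ and the largest $n$ such that $n(n+1)/2\leq N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: hypersurface}]
Take $\fb$, $V$, and $L$ as in the proof of Theorem~\ref{thm: main} with $m=0$, and put $c:=V/L<1$. The ideal $\fb$ vanishes only at the origin. So $(\Aa^N,\fb^c)$ is lc, and $E$ is its only divisor of log discrepancy zero.

Let $\varphi$ be a general linear combination of generators of $\fb$. By Bertini's theorem, $(\varphi=0)$ is smooth away from the origin. On a log resolution of $\fb$, its pull-back is the divisor of $\fb$ plus a smooth divisor $H$ that has simple normal crossings with the exceptional locus. In the crepant pull-back of $(\Aa^N,c\cdot(\varphi=0))$, the coefficient of $H$ is $c<1$, and the exceptional divisors have the same coefficients as for $\fb^c$. So this pair is lc and has the same divisors of log discrepancy zero as $(\Aa^N,\fb^c)$. Thus the lc threshold of $\varphi$ at the origin is $c$, and only $E$ computes it. We conclude by Proposition~\ref{prop: depth}.
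\end{proof}

\section{Questions}

For large $N$, there is a wide gap between Corollary~\ref{cor: beta} and Conjecture~\ref{conj: Ishii}.

\begin{ques}
Is $\beta(N)=O(\sqrt N)$? Is there a five-dimensional pair that requires four weighted blow-ups?
\end{ques}

The pairs in Theorem~\ref{thm: fourfold} have positive mld, so they give no information about lc thresholds.

\begin{ques}
If a four-dimensional pair has mld zero, is the mld computed by a divisor obtained by at most two weighted blow-ups?
\end{ques}

\end{document}
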